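\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\phi\varphi
\let\le\leqslant
\let\ge\geqslant
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\oK}{{\overline{K}}}
\newcommand{\sep}{{\rm sep}}
\newcommand{\Fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Endomorphisms of Drinfeld modules by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuhn and Pink proved that the endomorphism ring of a Drinfeld module $\phi$ over a finitely generated field can be computed, over that field as well as over its algebraic closure. We give a short elementary proof. It makes no distinction between generic and special characteristic, and it applies equally to homomorphisms between two Drinfeld modules. The main point is that the digits of a homomorphism in base $\phi_t$ have height bounded independently of its degree.
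\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

How can an algorithm know that it has found enough endomorphisms of a Drinfeld module to generate all the others?

\medskip
Let $\phi\colon A\to K[\tau]$ be a Drinfeld module over a finitely generated field, with $A$ and $K$ given by generators and relations. Kuhn and Pink \cite[Thms.\;6.7--6.9]{KP} showed that $\End_K(\phi)$ and $\End_\oK(\phi)$ can be effectively determined, the latter together with a finite separable field of definition. Their output is an orthogonal basis over $\Fp[t]$ for any prescribed non-constant $t\in A$. From this one obtains a presentation over~$A$, the coordinates of any given endomorphism, and the ring structure. They also determine the homomorphisms between two Drinfeld modules, and in particular decide whether these are isogenous \cite[Thms.\;8.4--8.7]{KP}.

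Their answer to the question above is to accompany the search for endomorphisms with a search for Frobenius elements that rule out any further ones. That this terminates is deduced from the results on the image of Galois by Pink--R\"utsche \cite{PR}, Pink \cite{Pink}, and Devic--Pink \cite{DP}. Generic characteristic, the isotrivial case, and the remaining case of special characteristic need different treatment, and the isogeny test uses the Tate conjecture and semisimplicity. We know of no other proof in this generality.

\medskip
In this article we prove the same statements directly from the definition of a homomorphism: see Theorems \ref{MainK}, \ref{MainKbar}, and \ref{Structure}. No Tate modules or reductions are involved.

\medskip
The idea is to expand a homomorphism in the elements $\tau^i\phi_t^j$ with $0\le i<\deg\phi_t$, instead of in the powers of~$\tau$. We call the resulting coefficients its \emph{digits}. They satisfy a matrix equation with $p$-th powers on one side only, which bounds their poles independently of the degree of the homomorphism. Hence the digits of all homomorphisms over $K$ lie in one finite group $V\subset K$, which can be written down. Finding all homomorphisms over $K$ then amounts to finding the kernel of a single matrix over~$\Fp[t]$.

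To pass to~$\oK$, consider a homomorphism of least degree that is not defined over~$K$. Two conjugates of it with the same leading coefficient differ by a homomorphism over~$K$. So the conjugates of each digit lie in a bounded number of cosets of~$V$. This bounds the degrees of the digits over~$K$, and again only finitely many candidates remain. Adjoining all of them to $K$ raises the rank of the module of homomorphisms, which can happen only a bounded number of times.

\medskip
Several ingredients are borrowed. The matrix equation is the usual description of a morphism between the $t$-motives of Anderson \cite{And}. Over a finite field it is already a finite linear system, as explained in the survey \cite[\S5]{Survey}; see also Wesolowski \cite{Wes}. Over a global function field, Chen \cite{Chen}, building on Chang \cite{Chang} and others, computes linear relations among points of a Drinfeld module by confining the coefficients of the polynomial solutions of a Frobenius difference equation to a Riemann--Roch space. Chen, Huang, and Namoijam \cite{CHN} extend this to $t$-modules. Our argument over $K$ applies the same principle to homomorphisms. The enumeration of candidates is the classical argument of Northcott \cite{Nor}. To our knowledge the application to homomorphisms over infinite fields is new, as is the passage to $\oK$ in Proposition~\ref{Step}.

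\medskip
Kuhn and Pink also apply their theorem to describe the image of Galois. That application depends on the open image theorems by its nature, and we do not reprove it. It uses two by-products of their algorithm, and in Section \ref{Vary} we show how to recover these. Nothing else depends on that section.

The extension fields constructed below are very large, and we make no claim of efficiency.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homomorphisms and their digits}
\label{Digits}

{\bf Basics:} Let $A$ be an admissible coefficient ring, that is, the ring of elements of a global function field $F$ of characteristic $p$ with no poles away from one fixed place. Let $K$ be a finitely generated field over~$\Fp$, with separable and algebraic closures $K^\sep\subset\oK$. In the twisted polynomial ring $\oK[\tau]$ we have $\tau c=c^p\tau$, and $\deg$ denotes the degree in~$\tau$.

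Fix two Drinfeld $A$-modules $\phi,\psi\colon A\to K[\tau]$. For any field $L$ between $K$ and $\oK$ put
$$H_L\ :=\ \Hom_L(\phi,\psi)\ =\ \{u\in L[\tau]\mid \psi_au=u\phi_a\text{ for all }a\in A\}.$$
This is a torsion free $A$-module via $a\cdot u:=u\phi_a=\psi_au$. Its non-zero elements are the isogenies $\phi\to\psi$ over~$L$, and for $\psi=\phi$ it is the ring $\End_L(\phi)$.

Fix an arbitrary non-constant element $t\in A$. If $\deg\phi_t\ne\deg\psi_t$, then $H_\oK=0$ and there is nothing to compute. We therefore assume that
$$\phi_t=x_0+x_1\tau+\ldots+x_n\tau^n,\qquad \psi_t=y_0+y_1\tau+\ldots+y_n\tau^n$$
with $n\ge1$ and $x_ny_n\ne0$.

\medskip
{\bf Digits:} Among the elements $\tau^i\phi_t^j\in K[\tau]$ with $0\le i<n$ and $j\ge0$ there is exactly one of each degree. Thus every $u\in\oK[\tau]$ is uniquely a finite sum
$$u\ =\ \sum_{i,j}c_{ij}\,\tau^i\phi_t^j\qquad\text{with }c_{ij}\in\oK.$$
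We call the $c_{ij}$ the \emph{digits} of~$u$. They all lie in $L$ if and only if $u\in L[\tau]$.

Equivalently, let $M_\phi$ denote $\oK[\tau]$ as a module over the commutative polynomial ring $\oK[t]$, where $\oK$ acts by left multiplication and $t$ by right multiplication with~$\phi_t$. Then $M_\phi$ is free with basis $1,\tau,\ldots,\tau^{n-1}$, and the coordinates of $u$ are the polynomials $\sum_jc_{ij}t^j$. Unless stated otherwise, $t$ acts on $\oK[\tau]$ in this way. On $H_\oK$ this agrees with the action of $t\in A$.

\medskip
{\bf Ranks:} For $u\in H_\oK$ of degree $\le d$, comparing the coefficients of $\tau^{n+d}$ in $\psi_tu=u\phi_t$ shows that the coefficient $\lambda$ of $\tau^d$ in $u$ satisfies
\begin{equation}\label{Lead}
y_n\lambda^{p^n}\ =\ x_n^{p^d}\lambda.
\end{equation}
For each $d$ this leaves only $p^n$ possibilities for~$\lambda$. The following facts are well known; we include the proof for completeness.

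\begin{Prop}\label{Rank}
The rank of $H_\oK$ over $\Fp[t]$ is at most~$n^2$. If $L\subset L'$ and $H_L\ne H_{L'}$, then $H_{L'}$ has larger rank than~$H_L$.
\end{Prop}

\begin{Proof}
By (\ref{Lead}) and induction, $H_\oK$ has at most $p^{nd}$ elements of degree~$<d$. Any $s$ linearly independent elements of degree $<d$ give rise to $p^{sj}$ distinct linear combinations of degree $<d+nj$. Thus $sj\le n(d+nj)$ for all~$j$, and so $s\le n^2$.

If $u\in H_{L'}$ satisfies $f\cdot u\in H_L$ for some non-zero $f\in\Fp[t]$, then its coordinates lie in $L(t)\cap\oK[t]=L[t]$, so that $u\in H_L$. Hence $H_{L'}/H_L$ is torsion free, which proves the second statement.
\end{Proof}

{\bf The size of digits:} Consider the finite subset
$$Z\ :=\ \bigl\{\,xy/y_n\bigm| x\in\{1,x_1,\ldots,x_n\},\ y\in\{1,y_0,\ldots,y_n\}\bigr\}$$
of~$K$, and note that $1\in Z$.

\begin{Prop}\label{Bound}
Every digit $c$ of every $u\in H_\oK$ is separable over~$K$, and for every absolute value on $\oK$ it satisfies
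$$|c|\ \le\ \max_{z\in Z}|z|.$$
\end{Prop}

\begin{Proof}
Let $e$ be the column vector with entries $1,\tau,\ldots,\tau^{n-1}$. In $M_\phi$ we have $\tau e=\Phi e$, where
$$\Phi=\begin{pmatrix}
0&1&&\\
\vdots&&\ddots&\\
0&&&1\\[2pt]
\frac{t-x_0}{x_n}&\frac{-x_1}{x_n}&\cdots&\frac{-x_{n-1}}{x_n}
\end{pmatrix},
\qquad
\Phi^{-1}=\begin{pmatrix}
\frac{x_1}{t-x_0}&\cdots&\frac{x_{n-1}}{t-x_0}&\frac{x_n}{t-x_0}\\[2pt]
1&&&0\\
&\ddots&&\vdots\\
&&1&0
\end{pmatrix}.$$
In $M_\psi$ we have $\tau e=\Psi e$, where $\Psi$ is formed in the same way from the~$y_i$.

Define a matrix $U$ over $\oK[t]$ by the equation $eu=Ue$ in~$M_\phi$. Its first row consists of the coordinates of~$u$. Let $U^{(p)}$ be obtained by raising all coefficients of all entries to the $p$-th power. Since $\psi_tu=u\phi_t$, the map $M_\psi\to M_\phi$, $m\mapsto mu$ is $\oK[t]$-linear. Therefore $(\tau e)u=\Psi Ue$. On the other hand $\tau(eu)=U^{(p)}\Phi e$. It follows that
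\begin{equation}\label{Frob}
U^{(p)}\ =\ \Psi\,U\,\Phi^{-1}.
\end{equation}

Any absolute value on $\oK$ is non-archimedean. Extend it to $\oK(t)$ by the Gauss norm $\|\sum_jc_jt^j\|:=\max_j|c_j|$, and let the norm of a matrix be the largest norm of an entry. Since $\|t-x_0\|\ge1$, the displayed matrices show that $\|\Psi\|\cdot\|\Phi^{-1}\|\le C:=\max_{z\in Z}|z|$. Thus (\ref{Frob}) implies that
$$\|U\|^p\ =\ \|U^{(p)}\|\ \le\ C\cdot\|U\|.$$
As $C\ge1$, we deduce that $|c|\le\|U\|\le C^{1/(p-1)}\le C$.

Finally let $L$ be the finite extension of $K$ generated by the coefficients of the entries of~$U$. The equation $U=\Psi^{-1}U^{(p)}\Phi$ shows that these coefficients lie in~$KL^p$. So $L=KL^p$, which means that $L/K$ is separable.
\end{Proof}

In particular we have $H_\oK=H_{K^\sep}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computational prerequisites}
\label{Comp}

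{\bf Input:} As in \cite{KP}, the $\Fp$-algebra $A$ is given by a finite set of generators $S$ and finitely many relations, and $K$ is given as the fraction field of a finitely presented domain over~$\Fp$. The Drinfeld modules are given by the elements $\phi_a$ and $\psi_a$ for $a\in S$.

\medskip
{\bf Fields:} We use the following standard operations, which \cite{KP} also takes for granted. With Gr\"obner bases one can calculate in~$K$ and find a transcendence basis, the degree of $K$ over the subfield that it generates, and minimal polynomials over that subfield. One can factor polynomials over $K$ into irreducibles, by Steel \cite{Steel}, and hence construct splitting fields. A finite extension obtained in this way is again a field of the same kind, and we view it as a subfield of~$\oK$.

\medskip
{\bf Linear algebra:} The digits of an element of $K[\tau]$ are found by repeatedly removing the leading term. Given finitely many elements, their digits span a finite $\Fp$-vector space, of which one can find a basis $b_1,\ldots,b_\ell$ by trial. The given elements are then explicit vectors in the free $\Fp[t]$-module with basis $\{b_k\tau^i\mid 1\le k\le\ell,\ 0\le i<n\}$. Using the Hermite normal form one can therefore compute a basis of the module of $\Fp[t]$-linear relations between them, and express one of them in terms of the others whenever this is possible. The same holds for tuples of elements of~$K[\tau]$.

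\medskip
{\bf Orthogonal bases:} Following \cite[Def.\;5.4]{KP}, we call non-zero elements $m_1,\ldots,m_s$ of $H_\oK$ \emph{orthogonal} if $\deg(\sum_if_i\cdot m_i)=\max_i\deg(f_i\cdot m_i)$ for all $f_i\in\Fp[t]$. This property is achieved by the usual reduction of lattices over a polynomial ring; compare Lenstra \cite{Len}.

\begin{Lem}\label{Orth}
Any $\Fp[t]$-basis $m_1,\ldots,m_s$ of $H_K$ can be effectively transformed into an orthogonal basis.
\end{Lem}

\begin{Proof}
Put $d_i:=\deg m_i$. For each $k$ inspect the finitely many elements
$$m_k+\sum_i\alpha_i\,t^{(d_k-d_i)/n}\cdot m_i\qquad\text{with }\alpha_i\in\Fp,$$
where the sum runs over those $i\ne k$ for which the exponent is an integer~$\ge0$. If one of them has degree~$<d_k$, substitute it for $m_k$ and start again. Each substitution yields a basis with smaller $\sum_id_i$, so the process stops.

Suppose that the final basis satisfies $\deg(\sum_if_i\cdot m_i)<\max_i\deg(f_i\cdot m_i)$ for some~$f_i$. This inequality persists if we keep only the summands of maximal degree and replace their $f_i$ by the leading terms. Dividing by one of these terms of least degree produces an element of the above form of degree~$<d_k$, which is a contradiction.
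\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Searching for digits}
\label{Search}

\begin{Prop}\label{List}
For any integer $D\ge1$ one can effectively construct a non-zero separable polynomial $P_D\in K[X]$ with the following property: If $c$ is a digit of an element of $H_\oK$ and $[K(c):K]\le D$, then $P_D(c)=0$.
\end{Prop}

\begin{Proof}
Choose a transcendence basis $\theta=(\theta_1,\ldots,\theta_\nu)$ of $K$ over~$\Fp$, possibly empty, and put $R:=\Fp[\theta]$. On $\Fp(\theta)$ we have a $\pi$-adic absolute value $|\ |_\pi$ for each irreducible $\pi\in R$, and the absolute value $|\ |_\infty$ that takes the value $2^d$ on polynomials of total degree~$d$.

Let $\Delta\in R$ be a common denominator of the minimal polynomials over $\Fp(\theta)$ of all $z\in Z$. Then the minimal polynomials of the elements $\Delta z$ have coefficients in~$R$. Let $h\ge0$ bound the total degrees of these coefficients. Each element $w=\Delta z$ then satisfies
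\begin{equation}\label{Small}
\begin{array}{ll}
|w|\le1&\text{for every extension to $\oK$ of any $|\ |_\pi$,}\\[3pt]
|w|\le2^h&\text{for every extension to $\oK$ of $|\ |_\infty$.}
\end{array}
\end{equation}
By Proposition \ref{Bound} the same holds for $w=\Delta c$. Since (\ref{Small}) is invariant under the automorphisms of $\oK$ over $\Fp(\theta)$, it holds for every root of the minimal polynomial
$$Q(X)\ =\ X^k+q_1X^{k-1}+\ldots+q_k$$
of $\Delta c$ over $\Fp(\theta)$. Up to sign, $q_i$ is the $i$-th elementary symmetric function of these roots, taken with multiplicities. Hence $q_i$ lies in $R$ and has total degree~$\le ih$. Moreover we have $k\le D\cdot[K:\Fp(\theta)]$.

Only finitely many monic polynomials $Q\in R[X]$ obey these bounds. For each of them factor $Q(\Delta X)$ over~$K$, and let $P_D$ be the product of the distinct monic separable irreducible factors that occur. As $c$ is separable over~$K$, its minimal polynomial is one of these factors.
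\end{Proof}

Let $V$ be the $\Fp$-vector space spanned by the roots of $P_1$ in~$K$. It is finite, and
\begin{equation}\label{InV}
\text{all digits of all elements of $H_K$ lie in $V$.}
\end{equation}
Let $K^+$ be the splitting field over $K$ of the polynomial $P_D$ for $D:=p^n\cdot\#V$. This is a finite separable extension of~$K$. Both $V$ and $K^+$ can be effectively constructed.

\begin{Prop}\label{Step}
If $H_K\ne H_\oK$, then $H_K\ne H_{K^+}$.
\end{Prop}

\begin{Proof}
Choose $u\in H_\oK\smallsetminus H_K$ of least degree, and let $c$ be any digit of~$u$. The group $\Gal(K^\sep/K)$ acts on $H_\oK=H_{K^\sep}$ and preserves degrees. Since it fixes the elements $\tau^i\phi_t^j$, it acts digit by digit.

Suppose that two conjugates $\sigma(u)$ and $\sigma'(u)$ have the same leading coefficient. Then their difference has smaller degree than $u$ and therefore lies in~$H_K$. By (\ref{InV}) it follows that $\sigma(c)-\sigma'(c)\in V$. But by (\ref{Lead}) at most $p^n$ leading coefficients are possible. Thus the conjugates of $c$ lie in at most $p^n$ cosets of~$V$, and so $[K(c):K]\le p^n\cdot\#V$. By Proposition \ref{List} this implies that $c\in K^+$. As $c$ was arbitrary, we conclude that $u\in H_{K^+}$.
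\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main algorithms}
\label{Main}

Recall that $\phi$ and $\psi$ are Drinfeld $A$-modules of any characteristic over a finitely generated field~$K$, and that $t\in A$ is any non-constant element. The results on endomorphism rings are the case $\psi=\phi$.

\begin{Thm}\label{MainK}
An orthogonal $\Fp[t]$-basis of $\Hom_K(\phi,\psi)$ can be effectively computed.
\end{Thm}

\begin{Proof}
Compute an $\Fp$-basis $w_1,\ldots,w_N$ of $V\oplus V\tau\oplus\ldots\oplus V\tau^{n-1}$. The elements of $K[\tau]$ with all digits in $V$ form the free $\Fp[t]$-module with basis $w_1,\ldots,w_N$, and by (\ref{InV}) this module contains~$H_K$. For each $a\in A$ the map $u\mapsto\psi_au-u\phi_a$ is $\Fp[t]$-linear, because $\phi_a$ commutes with~$\phi_t$. Thus an element $\sum_kf_k\cdot w_k$ with $f_k\in\Fp[t]$ lies in $H_K$ if and only if
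$$\sum_{k=1}^Nf_k\cdot(\psi_aw_k-w_k\phi_a)\ =\ 0\qquad\text{for all }a\in S.$$
Compute a basis of the solutions of this finite linear system as in Section \ref{Comp}, and apply Lemma~\ref{Orth}.
\end{Proof}

\begin{Thm}\label{MainKbar}
One can effectively construct a finite separable extension $K'$ of $K$ with
$$\Hom_{K'}(\phi,\psi)\ =\ \Hom_{K^\sep}(\phi,\psi)\ =\ \Hom_\oK(\phi,\psi),$$
together with an orthogonal $\Fp[t]$-basis of this module.
\end{Thm}

\begin{Proof}
Put $K_0:=K$ and $K_{j+1}:=K_j^+$, using the construction of Section \ref{Search} over the base field~$K_j$. We claim that $K':=K_{n^2}$ has the required property. Otherwise $H_{K_j}\ne H_\oK$ for all $j\le n^2$, and Proposition \ref{Step} yields strict inclusions
$$H_{K_0}\ \subsetneqq\ H_{K_1}\ \subsetneqq\ \ldots\ \subsetneqq\ H_{K_{n^2+1}}.$$
This contradicts Proposition \ref{Rank}, by which the ranks would increase strictly without exceeding~$n^2$. Now apply Theorem \ref{MainK} over~$K'$.
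\end{Proof}

\begin{Thm}\label{Structure}
For $L=K$, $K^\sep$, or $\oK$, one can effectively
\begin{enumerate}
\item[(a)] express any given element of $\Hom_L(\phi,\psi)$ in the basis found above,
\item[(b)] compute the multiplication table of $\End_L(\phi)$,
\item[(c)] find a finite presentation and the rank of $\Hom_L(\phi,\psi)$ as an $A$-module, and
\item[(d)] decide whether $\phi$ and $\psi$ are isogenous over~$L$.
\end{enumerate}
\end{Thm}

\begin{Proof}
Let $m_1,\ldots,m_s$ be that basis. Part (a) is linear algebra as in Section \ref{Comp}, and (b) follows by applying it to the products $m_im_j$. For (c) use (a) to write $a\cdot m_i=\sum_jf_{aij}\cdot m_j$ with $f_{aij}\in\Fp[t]$, for all $a\in S$ and all~$i$. The $A$-module defined by these relations is already spanned by its $s$ generators over~$\Fp[t]$, so it maps isomorphically to~$H_L$. Its rank is $s/[F:\Fp(t)]$. Finally, (d) asks whether $s>0$.
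\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Varying the coefficient ring}
\label{Vary}

The main results are now proved, and this section is only a complement. On the way to $\End_\oK(\phi)$, the algorithm of Kuhn and Pink computes two further coefficient rings $A'$ and $B$ \cite[Props.\;6.1, 6.3]{KP}, which enter into their description of the image of Galois \cite[Thm.\;6.11]{KP}. We show that these rings can be found afterwards. Besides the standard algorithms for normalization and for enumerating maximal ideals, we need the two results on which their definition rests.

\medskip
{\bf The ring $A'$} (Hayes \cite[Prop.\;3.2]{Hayes}, Devic--Pink \cite[Prop.\;4.3]{DP}){\bf:} For a finite extension $K'/K$, the normalization $A'$ of any commutative $A$-subalgebra of $\End_{K'}(\phi)$ is admissible, and $\phi$ is isogenous over $K'$ to the restriction $\phi'|A$ of some Drinfeld $A'$-module $\phi'$ over~$K'$.

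\medskip
{\bf The ring $B$} (Pink \cite[Thms.\;1.2, 1.3]{Pink}){\bf:} Suppose that $\End_\oK(\phi')=A'$, and that $\phi'$ has special characteristic and is not isotrivial, that is, not isomorphic over $\oK$ to a Drinfeld module over a finite field. Then there is a unique admissible $B\subset A'$ such that $\End_\oK(\phi'|B)$ has center $B$ and contains $\End_\oK(\phi'|B')$ for every admissible $B'\subset A'$.

Moreover, extend $\phi'$ to a Drinfeld module over a normal finitely generated domain with fraction field~$K'$. For each maximal ideal $\Fm$ of this domain put $t_\Fm:=\sum_{i,j}\alpha_i/\alpha_j\in\Quot(A')$, where the $\alpha_i$ are the roots of the characteristic polynomial of Frobenius at~$\Fm$. Then the field generated by all $t_\Fm$ is $E:=\Quot(B)$, except that for $p=\rank(\phi')=2$ it may be the field of squares of~$E$.

\begin{Prop}
One can effectively find a finite separable extension $K'/K$, an admissible ring $A'\supset A$, a Drinfeld $A'$-module $\phi'$ over $K'$ with $\End_\oK(\phi')=A'$, and an isogeny $\phi\to\phi'|A$ over~$K'$. In the non-isotrivial case of special characteristic one can also find $B$ and $\End_\oK(\phi'|B)$.
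\end{Prop}

\begin{Proof}
Compute $K'$ and $\End_{K'}(\phi)=\End_\oK(\phi)$ by Theorem \ref{MainKbar}. Commutants in this ring can be determined from the multiplication table. Starting with~$A$, keep adjoining a new element of the commutant until the subring equals its commutant; this happens because the $A$-module $\End_{K'}(\phi)$ is noetherian. Let $A'$ be the normalization of the result and $F'$ its fraction field. A module $\phi'$ and an isogeny as above exist. They consist of finitely many elements of the countable ring $K'[\tau]$ subject to finitely many checkable conditions, so they can be found by enumeration. The maximal subfields of the division algebra $\End_\oK(\phi'|A)\otimes_AF\cong\End_\oK(\phi)\otimes_AF$ all have degree $[F':F]$. Hence $\End_\oK(\phi')$ is an order in $F'$ containing~$A'$, and so equals~$A'$.

To find~$B$, compute the elements $t_\Fm$ in turn until one is transcendental over~$\Fp$. This is possible because the characteristic polynomial of Frobenius is a power of its minimal polynomial, which Theorem \ref{Structure} provides. The finite extension $F'/\Fp(t_\Fm)$ is simple, since $[F':F'^p]=p$. Its finitely many intermediate fields can thus be listed by factoring the minimal polynomial of a primitive element over~$F'$, and $E$ is among them.

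Fix a non-constant $a\in A'$ and form its norm $b$ to each of these fields. Whenever $b$ is a non-constant element of~$A'$, compute $\End_\oK(\phi'|\Fp[b])$ by Theorem \ref{MainKbar}. All these rings are contained in $\End_\oK(\phi'|B)$. Equality holds for the norm to~$E$, which is a non-constant element of~$B$. So the largest of the rings obtained is $\End_\oK(\phi'|B)$, and its center is~$B$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
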